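# Homogenization of mean field games with local coupling: general data, random media, and a rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the viscous mean field game system with a local monotone coupling of power growth homogenizes almost surely in stationary ergodic media. The time horizon is arbitrary, the data need not be well prepared, and no regularity of the limit or of the correctors is assumed. The effective system is well posed, and the density and flux converge strongly in the two-scale sense. In periodic media we obtain the rate $\varepsilon^{1/2}$ for the optimal value, which is sharp in our class. For strongly monotone couplings we also obtain the rate $\varepsilon^{1/4}$ in $L^2$ for the corrected density.

## 1. Introduction

On $Q=(0,T)\times\mathbb R^d$ we consider

$$
\begin{cases}
-\partial_tu^\varepsilon-\varepsilon\Delta u^\varepsilon+H(x,\tau_{x/\varepsilon}\omega,Du^\varepsilon)=f(x,\tau_{x/\varepsilon}\omega,m^\varepsilon),\\
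\partial_tm^\varepsilon-\varepsilon\Delta m^\varepsilon-\operatorname{div}\big(m^\varepsilon D_pH(x,\tau_{x/\varepsilon}\omega,Du^\varepsilon)\big)=0,\\
m^\varepsilon(0)=m_0^\varepsilon,\qquad u^\varepsilon(T)=g^\varepsilon .
\end{cases}\tag{1}
$$

**Previous results.** Cesaroni, Dirr and Marchi [4] treated periodic media with $H=|p|^2/2$ and bounded $f$. They proved convergence for affine $g$ and $m_0\equiv1$, and showed that the limit need not be a mean field game.

To my knowledge, the best convergence theorem for (1) is that of Lions and Souganidis [13], who use the opposite time direction. It allows uniformly convex $H$, but it assumes that:

- the medium is periodic;
- the effective system has a classical solution, and the correctors depend smoothly on their parameters;
- the data are well prepared, that is, built from these correctors.

They list general data, well-posedness of the limit, and random media as future work. Systems of the limiting type were later studied in [14, 15], and first-order games with non-separable Hamiltonians in [9]. Related homogenization theorems concern a stationary game [6], dynamical optimal transport [7, 8], and first-order mean field control without local coupling [5].

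**What is new.** Theorem 3 removes all three assumptions, and the coefficients need only be measurable in the fast variable. Theorem 4 gives rates in periodic media, again with no regularity assumption on the limit.

We assume finite mass and the power growth conditions customary for weak solutions, so the bounded couplings and affine data of [4] are not covered. We do not claim that the rate for the density is optimal.

**Sources of the method.** The variational formulation is due to Lasry and Lions [12], and its relevance to homogenization is pointed out in [13]. Section 3 adapts the weak theory of [2, 3]. The use of invariant densities and minimax for the cell problem comes from [11]. Matching primal and dual lower bounds is classical in convex homogenization [10]. Section 6 uses the standard devices of unfolding and Steklov averaging. Its main additional ingredient, Lemma 11, absorbs flux errors without any lower bound on the density.

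## 2. Setting and results

We write $\iint$ for integrals over $Q$, and $\bar Q=[0,T]\times\mathbb R^d$. Fix $q,r\in(1,\infty)$, with conjugate exponents $q',r'$, and fix $A\ge1$. Constants $C,c,\Lambda$ depend only on $d,q,r,T,A$, unless they bound a given sequence.

Let $(\tau_y)_{y\in\mathbb R^d}$ be a jointly measurable, measure-preserving, ergodic action on $(\Omega,\mathbb P)$. The *periodic case* is $\Omega=\mathbb T^d$ with translations. The functions $H$ and $f$ are measurable in $\omega$ and satisfy:

- **(A1)** $H$ is convex and $C^1$ in $p$, and $A^{-1}|p|^r-A\le H\le A(1+|p|^r)$.
- **(A2)** $f$ is continuous and strictly increasing in $m\ge0$, and $A^{-1}m^{q-1}-A\le f\le A(1+m^{q-1})$.
- **(A3)** $H$ and $f$ are Lipschitz in $x$, with constants $A(1+|p|^r)$ and $A(1+m^{q-1})$.

*Data* are pairs $(m_0,g)$ where $m_0$ is a probability density, $\|m_0\|_q\le A$, and $\|g\|_\infty+\operatorname{Lip}g\le A$. Data *converge* to given data if the densities converge weakly in $L^q$ and the terminal costs converge uniformly.

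### Integrands

For $z=(m,w)$ in the cone $\mathcal Z=((0,\infty)\times\mathbb R^d)\cup\{0\}$, put

$$\ell(m,w)=|w|^{r'}m^{1-r'},\qquad \Gamma(z)=\ell(z)+m^q+m .$$

Both functions are set to $0$ at the origin and to $+\infty$ off $\mathcal Z$. They are convex and lower semicontinuous. We also use $\ell$ with a scalar second argument.

Define $s\in(1,q]$ by $1/s=1/r'+1/(qr)$. Then $|z|+|z|^s\le C\Gamma(z)$. Since $\ell$ is sublinear, for any measure $\mu$,

$$\ell\Big(\int am\,d\mu,\int bw\,d\mu\Big)\le\int\ell(a,b)\,\ell(m,w)\,d\mu .\tag{2}$$

Let $L(v)=\sup_p\{-p\cdot v-H(p)\}$ and $F(m)=\int_0^mf$. Set

$$\Phi(x,\omega,z)=mL(x,\omega,w/m)+F(x,\omega,m),\qquad\Phi(x,\omega,0)=0 .$$

Subtracting a constant from $H$ only adds a multiple of $T-t$ to $u^\varepsilon$. By (A1)–(A3) we may therefore assume

$$\Lambda^{-1}\Gamma\le\Phi\le\Lambda\Gamma,\qquad \Phi(x,\omega,z)\le(1+\Lambda|x-x'|)\,\Phi(x',\omega,z).\tag{3}$$

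An **integrand** is a function $\Psi(x,z)$ with the following properties: it is measurable in $x$, it is strictly convex on $\mathcal Z$, it satisfies $\Lambda^{-1}\Gamma\le\Psi\le\Lambda\Gamma$, and $\lambda\mapsto\Psi(x,\lambda z)$ is differentiable on $(0,\infty)$. Since $L$ and $F$ are strictly convex, $\Phi^\varepsilon(x,z)=\Phi(x,\tau_{x/\varepsilon}\omega,z)$ is an integrand.

For $\xi=(\beta,p)$ put $\langle\xi,z\rangle=\beta m-p\cdot w$, and define

$$\Psi^*(x,\xi)=\sup_z\{\langle\xi,z\rangle-\Psi(x,z)\},\qquad \mathcal H(x,m,p)=\sup_w\{-p\cdot w-\Psi(x,m,w)\}.$$

The function $\Psi^*$ is finite, nonnegative, convex, nondecreasing in $\beta$, and zero at $0$. The bound $\Psi\le\Lambda\Gamma$ gives

$$\beta+|p|+c|p|^r\le C+C\,\Psi^*(x,\xi)^{1/q'}.\tag{4}$$

The function $\mathcal H$ is concave in $m$. It is differentiable in $p$ because the maximizer $w$ is unique. It is differentiable in $m>0$ because $\lambda\mapsto\mathcal H(\lambda m,p)$ is touched from below at $\lambda=1$ by $-\lambda p\cdot w-\Psi(\lambda m,\lambda w)$. At $m=0$ we use the right derivative. Concavity and the growth bounds give $|\partial_m\mathcal H|\le C(1+|p|^r+m^{q-1})$. Maximizing first in $w$ and then in $m$ shows that

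$$\Psi(z)+\Psi^*(\xi)=\langle\xi,z\rangle\iff w=-D_p\mathcal H,\quad \beta+\partial_m\mathcal H\le0,\quad m(\beta+\partial_m\mathcal H)=0.\tag{5}$$

### Weak solutions

For an integrand $\Psi$ and $\nu\in[0,1]$, consider

$$
\begin{cases}-\partial_tu-\nu\Delta u+\partial_m\mathcal H(x,m,Du)=0,&u(T)=g,\\ \partial_tm-\nu\Delta m-\operatorname{div}D_p\mathcal H(x,m,Du)=0,&m(0)=m_0 .\end{cases}\tag{6}
$$

For $\Psi=\Phi^\varepsilon$ we have $\mathcal H=mH-F$, so (6) with $\nu=\varepsilon$ is (1).

A **$\nu$-flow** from $m_0$ is a pair $z=(m,w)$ with $\iint\Gamma(z)<\infty$ that solves $\partial_tm-\nu\Delta m+\operatorname{div}w=0$, $m(0)=m_0$, in distributions. Since $z\in L^1(Q)$, $m$ is a narrowly continuous curve of probability measures. Its cost is

$$\mathcal B(z)=\iint\Psi(x,z)+\int g\,m(T).$$

Let $X_*=L^1\cap L^q(\mathbb R^d)$, with dual $X=L^\infty+L^{q'}$. A **subsolution** is a triple $(u,u_0,\beta)$ such that $u\in L^\infty(0,T;X)$, $u_0\in X$, $u,u_0\ge\inf g$, $Du\in L^r_{\rm loc}(\bar Q)$, $\beta\in L^1_{\rm loc}(\bar Q)$, and

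$$\int u_0\varphi(0)-\int g\varphi(T)+\iint u(\partial_t\varphi-\nu\Delta\varphi)\le\iint\beta\varphi\qquad\text{for }0\le\varphi\in C_c^\infty(\bar Q).\tag{7}$$

This says that $-\partial_tu-\nu\Delta u\le\beta$, $u_0\le u(0^+)$ and $u(T^-)\le g$. With $\xi=(\beta,Du)$, put

$$\mathcal D=\int u_0m_0-\iint\Psi^*(x,\xi)\in[-\infty,\infty).$$

Given $(u,m)$, set $w=-D_p\mathcal H(x,m,Du)$ and $\beta=-\partial_m\mathcal H(x,m,Du)$. Following [2, 3], we call $(u,m)$ a **weak solution** of (6) if $z=(m,w)$ is a $\nu$-flow from $m_0$, $(u,u_0,\beta)$ is a subsolution for some $u_0$, and

$$\int u_0m_0-\int g\,m(T)=\iint\langle\xi,z\rangle .$$

A classical solution of (1) with $u,Du$ bounded and $m\in L^1\cap L^q(Q)$ is a weak solution, by integration by parts and the maximum principle.

**Theorem 1 (well-posedness).** *For every integrand, every $\nu\in[0,1]$ and all data, (6) has a weak solution. The pair $z=(m,w)$ is the same for all weak solutions, and is the unique minimizer of $\mathcal B$. If $\nu=0$, then $u$ is unique a.e. on $\{m>0\}$.*

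### The effective system

Derivatives and convolutions of random variables are taken along the action $\tau$. Let $\mathcal S$ be the space of random variables $v$ for which $y\mapsto v(\tau_y\omega)$ is smooth, with $v$ and each derivative bounded uniformly in $\omega$.

A **cell flow** is a random vector $Z=(M,W)$ with $\mathbb E\Gamma(Z)<\infty$ and

$$\mathbb E[M\Delta v+W\cdot Dv]=0\qquad\text{for all }v\in\mathcal S.$$

Define

$$\bar\Phi(x,z)=\inf\{\mathbb E\,\Phi(x,\cdot,Z):\ Z\text{ a cell flow},\ \mathbb EZ=z\}.$$

**Proposition 2.** *For $z\in\mathcal Z$ the infimum is attained at a unique $Z_{x,z}$. The function $\bar\Phi$ is an integrand satisfying (3), and*

$$\bar\Phi^*(x,\beta,p)=\inf_{v\in\mathcal S}\mathbb E\,\Phi^*(x,\cdot,\beta-\Delta v,p+Dv).\tag{8}$$

The **effective system** is (6) with $\Psi=\bar\Phi$ and $\nu=0$. We mark its objects with a bar: $\bar{\mathcal H},\bar{\mathcal B},\bar{\mathcal D}$. Section 4 checks that it agrees with the system derived formally in [4, 13].

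Let $z=(m,w)$ be its flow, and put $Z(t,x,\cdot)=(M,W)(t,x,\cdot)=Z_{x,z(t,x)}$. Let $z^\varepsilon=(m^\varepsilon,w^\varepsilon)$ be the flow of (1) and $\mathcal B_\varepsilon$ its cost functional. The optimal values are $\mathcal V_\varepsilon=\mathcal B_\varepsilon(z^\varepsilon)$ and $\bar{\mathcal V}=\bar{\mathcal B}(z)$.

**Theorem 3 (homogenization).** *Assume (A1)–(A3). For almost every $\omega$, the following hold for all convergent data $(m_0^\varepsilon,g^\varepsilon)\to(m_0,g)$ and all weak solutions of (1), as $\varepsilon\to0$.*

*(a) $z^\varepsilon\rightharpoonup z$ in $L^q(Q)\times L^s(Q)$, $m^\varepsilon(t)\to m(t)$ narrowly for every $t$, and $\mathcal V_\varepsilon\to\bar{\mathcal V}$.*

*(b) Every sequence $u^{\varepsilon_n}$ with $\varepsilon_n\to0$ has a subsequence converging in $L^1_{\rm loc}(\bar Q)$. For every limit $u$, the pair $(u,m)$ is a weak solution of the effective system, and $\iint m|u^\varepsilon-u|\to0$ along the whole family.*

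*Moreover, let $Y=\sum_{i=1}^n\phi_i(t,x)Y_i(\omega)$ with $\phi_i\in C_c(Q)$ and $Y_i\in L^\infty(\Omega;\mathbb R^{1+d})$. Then, almost surely,*

$$\limsup_{\varepsilon\to0}\iint|z^\varepsilon-Y(t,x,\tau_{x/\varepsilon}\omega)|\le\mathbb E\iint|Z-Y|.\tag{9}$$

*In the periodic case all of this holds for every $\omega$.*

Such fields $Y$ are dense in $L^1(Q\times\Omega)$, so (9) is strong two-scale convergence of $z^\varepsilon$ to $Z$.

In the periodic case take $\omega=0$, let $\square=(0,1)^d$, and define

$$\mathcal Uh(t,x)=\int_\square h(t,x-\varepsilon a,x/\varepsilon)\,da .$$

This is a version of $h(t,x,x/\varepsilon)$ that makes sense for integrable $h$.

**Theorem 4 (periodic rates).** *Let the medium be periodic and let $0<\varepsilon\le1$. Give (1) and the effective system the same data, with $m_0\in W^{1,1}$ and $\int\ell(m_0,\varepsilon Dm_0)\le A$.*

*(a) $|\mathcal V_\varepsilon-\bar{\mathcal V}|\le C\varepsilon^{1/2}$. No larger exponent is possible with $C=C(d,q,r,T,A)$.*

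*(b) If $(f(m)-f(m'))(m-m')\ge A^{-1}|m-m'|^\gamma$ for some $\gamma\in[2,q]$, then*

$$\|m^\varepsilon-\mathcal UM\|_{L^\gamma(Q)}\le C\varepsilon^{1/(2\gamma)}.$$

For $r=2$, the extra condition on $m_0$ is a bound on $\varepsilon\|D\sqrt{m_0}\|_2$. It allows both vacuum and oscillations at scale $\varepsilon$.

## 3. Duality, compactness, and proof of Theorem 1

Here $\rho_\delta$ denotes an even smooth mollifier supported in the ball of radius $\delta$.

We use the lopsided minimax theorem [1, Ch. 6, §2]. Let $\mathcal L$ be a real function on a product of two convex sets. Suppose it is convex and lower semicontinuous in the first variable, concave in the second, and that $\mathcal L(\cdot,v_0)$ has compact sublevel sets for some $v_0$. Then $\min\sup\mathcal L=\sup\inf\mathcal L$.

**Lemma 5.** *On $Q$ or on $\Omega$, suppose that $z_n\to z$ in $L^1$, that $\Gamma(z_n)\le G_n$, and that $G_n\to C\Gamma(z)$ in $L^1$. Then $\Psi(\cdot,z_n)\to\Psi(\cdot,z)$ in $L^1$. In particular this holds for mollifications of $z$ when $\Gamma(z)\in L^1$.*

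*Proof.* Pass to a subsequence along which $z_n$ and $G_n$ converge a.e. Where $m>0$, use the continuity of $\Psi$. Where $z=0$, use $0\le\Psi(z_n)\le\Lambda G_n\to0$. Generalized dominated convergence concludes. For mollifications, take $G_n=\rho_{\delta_n}*\Gamma(z)$ and use Jensen's inequality. ∎

If a subsolution has $\mathcal D>-\infty$, then (4) gives

$$\beta+|Du|+c|Du|^r\le C+\alpha,\qquad\alpha:=C\Psi^*(x,\xi)^{1/q'}\in L^{q'}(Q).\tag{10}$$

Hence (7) extends to all $\varphi\ge0$ with $\varphi,\partial_t\varphi,D\varphi,D^2\varphi\in L^1(0,T;X_*)$. To see this, cut off and mollify $\varphi$, and apply Fatou's lemma to $(C+\alpha-\beta)\varphi$. The same argument shows that $\beta\varphi$ and $|Du|^r\varphi$ are integrable.

**Lemma 6.** *For every $\nu$-flow $z$ and every subsolution with $\mathcal D>-\infty$,*

$$\int u_0m_0-\int g\,m(T)\le\iint\langle\xi,z\rangle .\tag{11}$$

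*Hence $\mathcal D\le\mathcal B(z)$. Equality holds for weak solutions. Conversely, if $\mathcal D=\mathcal B(z)$, then $(u,m)$ is a weak solution with flow $z$.*

*Proof.* Let $z_\delta=\rho_\delta*z$, with convolution in $x$, and take $\varphi=m_\delta$ in (7). Since $|Du||w_\delta|\le|Du|^rm_\delta+\ell(z_\delta)$ is integrable, a cutoff argument gives $-\iint u\operatorname{div}w_\delta=\iint Du\cdot w_\delta$. This proves (11) for $z_\delta$, with initial density $\rho_\delta*m_0$.

Now let $\delta\to0$. Use Lemma 5, and apply Fatou's lemma to $\Psi(z_\delta)+\Psi^*(\xi)-\langle\xi,z_\delta\rangle\ge0$. This gives (11).

The last assertions follow from (5). In the converse, raising $\beta$ to $-\partial_m\mathcal H$ on $\{m=0\}$ preserves (7). ∎

**Lemma 7.** *Let $\Psi_n$ be integrands, let $\nu_n\to\nu$, and let $(m_0^n,g^n)\to(m_0,g)$. Let $(u^n,u_0^n,\beta^n)$ be corresponding subsolutions with $\mathcal D_n$ bounded below. Then $k_n=\Psi_n^*(x,\xi^n)$, $u^n$ and $Du^n$ are bounded in $L^1(Q)$, $L^\infty(0,T;X)$ and $L^r_{\rm loc}(\bar Q)$ respectively.*

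*Along a subsequence, $u^n\to u$ in $L^1_{\rm loc}(\bar Q)$, and $\mu=-\partial_tu-\nu\Delta u$ is a Radon measure on $Q$. Let $\beta$ be the density of its absolutely continuous part. There is $u_0$ such that $(u,u_0,\beta)$ is a subsolution and*

$$\limsup_n\int u_0^nm_0^n\le\int u_0m_0 .\tag{12}$$

*Proof. Bounds.* Let $\varphi_0,h\ge0$ be smooth and compactly supported. Test (7) with the solution of $\partial_t\varphi-\nu_n\Delta\varphi=h$, $\varphi(0)=\varphi_0$. By (10),

$$\int u_0^n\varphi_0+\iint u^nh\le C(1+\|k_n\|_1^{1/q'})\big(\|\varphi_0\|_{X_*}+\|h\|_{L^1(0,T;X_*)}\big).$$

As $u^n,u^n_0\ge-A$, their norms in $L^\infty(0,T;X)$ and $X$ are at most $C(1+\|k_n\|_1^{1/q'})$. Thus $\mathcal D_n\le C(1+\|k_n\|_1^{1/q'})-\|k_n\|_1$, which bounds $\|k_n\|_1$. Testing (7) with a spatial cutoff and using (10) bounds $Du^n$ locally in $L^r$.

*Compactness.* The measures $C+\alpha_n+\partial_tu^n+\nu_n\Delta u^n$ on $Q$ are nonnegative. Testing with products of cutoffs in $t$ and $x$ bounds their mass on $(0,T)\times B_R$. So, for fixed $\eta$, the spatial mollifications $\rho_\eta*u^n$ are bounded in $BV((0,T)\times B_R)$. They lie within $C_R\eta$ of $u^n$ in $L^1((0,T)\times B_R)$. This gives compactness. We may also assume $\alpha_n\rightharpoonup\alpha$ in $L^{q'}$.

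*The initial layer.* For $|b|\le1$, test (7) with $(1-t/\delta)_+(e^{\nu_nt\Delta}\varphi_0)(x-tb)$, and use $\beta^n-b\cdot Du^n\le C+\alpha_n$. Then let $\varphi_0\to m_0^n$ in $X_*$ and average over $b$ against $\rho_1$. This gives

$$\int u_0^nm_0^n\le\frac1\delta\int_0^\delta\!\!\int u^n\,\big(\rho_t*e^{\nu_nt\Delta}m_0^n\big)+C\delta^{1/q}.$$

For $t>0$, the probability densities $\rho_t*m_0^n$ converge pointwise and boundedly to $\rho_t*m_0$. By Scheffé's lemma they converge in $X_*$. Therefore

$$\limsup_n\int u_0^nm_0^n\le\int U_\delta\, m_0+C\delta^{1/q},\qquad U_\delta=\frac1\delta\int_0^\delta\rho_t*e^{\nu t\Delta}u(t)\,dt.$$

Let $u_0$ be a weak-$*$ limit point of $U_\delta$ in $X$ as $\delta\to0$. Then $u_0\ge\inf g$ and (12) holds.

*The inequality (7).* Passing to the limit gives (7), with $C+\alpha$ in place of $\beta$, whenever $\varphi(0)=0$. For general $\varphi$, apply this to $\min(t/\delta,1)\varphi$. Since $\rho_t*e^{\nu t\Delta}\varphi(0)-\varphi(t)\to0$ in $X_*$ as $t\to0$, letting $\delta\to0$ removes the restriction.

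Finally, split $\varphi=\chi\varphi+(1-\chi)\varphi$ with a cutoff $\chi\in C_c^\infty(0,T)$. The singular part of $\mu$ is nonpositive, so the left side of (7) is at most

$$\iint\beta\chi\varphi+\iint(C+\alpha)(1-\chi)\varphi .$$

Let $\chi\uparrow1$. Monotone convergence gives (7) and $\beta\in L^1_{\rm loc}(\bar Q)$. ∎

**Proof of Theorem 1.** *Existence.* Assume $\inf g=0$. Apply the minimax theorem to

$$\mathcal L(z,\phi)=\int\phi(0)m_0+\iint\big[\Psi(x,z)-\langle\xi_\phi,z\rangle\big],\qquad\xi_\phi=(-\partial_t\phi-\nu\Delta\phi,D\phi).$$

Here $z$ ranges over $\{\iint\Gamma(z)<\infty\}$ with the weak $L^s$ topology, and $\phi$ over the functions in $C_c^\infty(\bar Q)$ with $\phi(T)\le g$. The sublevel sets of $\mathcal L(\cdot,0)$ are compact. The supremum over $\phi$ equals $\mathcal B(z)$ for flows and $+\infty$ otherwise. The infimum over $z$ is computed pointwise. Hence

$$\min\mathcal B=\sup_\phi\Big\{\int\phi(0)m_0-\iint\Psi^*(x,\xi_\phi)\Big\}.$$

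The flow $(e^{\nu t\Delta}m_0,0)$ shows that $\min\mathcal B\le C$.

Take a smooth convex $\theta$ with $0\le\theta'\le1$ and $(a-\eta)_+\le\theta(a)\le a_+$. Then $u=\theta(\phi)$, $u_0=u(0)$ and $\xi=\theta'(\phi)\xi_\phi$ define a subsolution. It satisfies $\Psi^*(\xi)\le\Psi^*(\xi_\phi)$ and $u_0\ge\phi(0)-\eta$. So there are subsolutions with $\mathcal D_n\to\min\mathcal B$.

Apply Lemma 7, and let $\mathbf k$ be a vague limit of $k_n$ on $Q$. For constant $(a,b)\in\mathcal Z$, pass to the limit in

$$a(-\partial_tu^n-\nu\Delta u^n)-b\cdot Du^n\le k_n+\Psi(x,a,b).$$

Take absolutely continuous parts, and then the supremum over rational $(a,b)$. This yields $\mathbf k\ge\Psi^*(x,\beta,Du)$. Thus $\mathcal D\ge\min\mathcal B$, and Lemma 6 gives a weak solution.

*Uniqueness.* By Lemma 6 the flow of any weak solution minimizes $\mathcal B$, which is strictly convex.

Now let $\nu=0$, and let $u^1,u^2$ be two solutions. By Fenchel equality, $\langle\xi^1,z\rangle$ and $\langle\xi^2,z\rangle$ both equal $R:=\frac d{d\lambda}\Psi(x,\lambda z)|_{\lambda=1}$. Extend $u^i$ by $u_0^i$ for $t<0$ and by $g$ for $t>T$. Then (7) reads $-\partial_tu^i\le\beta^i1_Q$ on $\mathbb R^{1+d}$. Put

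$$u=\tfrac12(u^1+u^2)+\vartheta(t)\psi(u^1-u^2),\qquad\psi(a)=\tfrac12(\sqrt{1+a^2}-1),\qquad\vartheta(t)=\min(t_+/T,1),$$

and $\lambda=\frac12+\vartheta\psi'(u^1-u^2)\in[0,1]$. Mollifying $u^i$ and applying the chain rule shows that $u$ is a subsolution, with $u_0=\frac12(u_0^1+u_0^2)$ and

$$\xi=\lambda\xi^1+(1-\lambda)\xi^2-\big(\psi(u^1-u^2)/T,\,0\big).$$

By convexity and monotonicity of $\Psi^*$, its $\mathcal D$ is finite. Now (11) reads $\iint R\le\iint R-T^{-1}\iint m\,\psi(u^1-u^2)$. Hence $u^1=u^2$ a.e. on $\{m>0\}$. ∎

## 4. The cell problem

In this section $x$ is fixed and omitted.

**Proof of Proposition 2.** Constants are cell flows, so $\bar\Phi\le\Lambda\Gamma$. Jensen's inequality gives $\bar\Phi\ge\Lambda^{-1}\Gamma$. The second part of (3) is inherited from $\Phi$.

Weak compactness in $L^s(\Omega)$ gives a minimizer $Z_z$. Strict convexity of $\Phi$ gives its uniqueness and the strict convexity of $\bar\Phi$. The convex function $\lambda\mapsto\bar\Phi(\lambda z)$ is touched from above at $\lambda=1$ by the differentiable function

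$$\lambda\,\mathbb E[ML(W/M)]+\mathbb EF(\lambda M),\qquad (M,W)=Z_z .$$

It is therefore differentiable there. As $z$ is arbitrary, $\bar\Phi$ is an integrand.

For (8), apply the minimax theorem to

$$\mathcal L(Z,v)=\mathbb E\big[\Phi(Z)-\langle(\beta-\Delta v,p+Dv),Z\rangle\big]$$

on $\{\mathbb E\Gamma(Z)<\infty\}\times\mathcal S$. The supremum over $v$ enforces the cell constraint, and the infimum over $Z$ is computed pointwise. ∎

**Agreement with [4, 13].** Suppose that the periodic cell system

$$-\Delta v+H(y,p+Dv)-f(y,m\mu)=\bar H,\qquad\Delta\mu+\operatorname{div}\big(\mu D_pH(y,p+Dv)\big)=0$$

has a classical solution with $\mu>0$ and $\int\mu=1$, where $m>0$. Put $\bar b=\int\mu D_pH$. The cell flow $Z=m\mu(1,-D_pH)$ satisfies Fenchel equality pointwise with $(-\bar H-\Delta v,p+Dv)$. Averaging and using (8) gives Fenchel equality for $\bar\Phi$ between $(m,-m\bar b)$ and $(-\bar H,p)$. By (5),

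$$\bar H=\partial_m\bar{\mathcal H}(m,p),\qquad m\bar b=D_p\bar{\mathcal H}(m,p).$$

In random media we do not construct correctors. We use (8) and the following approximation instead.

**Lemma 8.** *Let $z=(a,b)$ with $a>0$, and let $\eta>0$. There are a bounded $M>0$ with almost surely smooth realizations and a divergence-free $J\in\mathcal S^d$ such that*

$$|(\mathbb EM,\mathbb EJ)-z|<\eta,\qquad\mathbb E\Phi(M,J+DM)<\bar\Phi(z)+\eta .$$

*Proof.* Write $Z_z=(M^0,W^0)$. Choose a mollifier $\rho$ with $\int\ell(\rho,D\rho)<\infty$; a normalized high power of a bump function has this property. By Lemma 5, if its scale is small, then $Z'=\rho*\rho*Z_z$ satisfies $\mathbb E\Phi(Z')<\bar\Phi(z)+\eta$. By the cell constraint, the field

$$J^0=\rho*W^0-D\rho*M^0\in L^s(\Omega)$$

is divergence-free. Its mean is $b$.

*Making the flux bounded.* Choose $K\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with $\operatorname{div}K=\rho_{1/R}-\rho_R$, and define

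$$(\mathcal Rh)_i=\sum_k\partial_k(K_k*h_i-K_i*h_k).$$

The operator $\mathcal R$ is bounded on $L^s(\Omega)$ and maps bounded fields to divergence-free fields in $\mathcal S^d$. Since $J^0$ is divergence-free, $\mathcal RJ^0=(\rho_{1/R}-\rho_R)*J^0$. By the mean ergodic theorem this tends to $J^0-b$ in $L^s$ as $R\to\infty$. Applying $\mathcal R$ to truncations of $J^0$ and adding $b$, we find divergence-free $J_n\in\mathcal S^d$ with $e_n=J_n-J^0\to0$ in $L^s$.

*Adding mass to carry the error.* Put $h_n=|e_n|^{s/q}+1/n$. The definition of $s$ gives $\ell(h_n,e_n)\le|e_n|^s$, so $\mathbb E\Gamma(h_n,e_n)\to0$. With $M_n=\rho*(\rho*M^0+h_n)$ we have

$$(M_n,\ \rho*J_n+DM_n)=Z'+(\rho*h_n,\ \rho*e_n+D\rho*h_n).$$

By (2), the expectation of $\Gamma$ at the last pair tends to $0$. By Lemma 5, $M_n$ and $J=\rho*J_n$ satisfy both required inequalities for large $n$. Fix such an $n$.

*Making the density bounded.* Put $M=NM_n/(N+M_n)$ with $N\ge1$. Then $1/(2n)\le M\le M_n$, and

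$$\ell(M,DM)\le\ell(M_n,DM_n)\in L^1(\Omega).$$

As $J$ is bounded, dominated convergence gives both inequalities for large $N$. ∎

## 5. Proof of Theorem 3

Write $[h]_\varepsilon(x)=h(\tau_{x/\varepsilon}\omega)$. For $h\in L^1(\Omega)$, the ergodic theorem [10, Ch. 7] states that almost surely $[h]_\varepsilon\rightharpoonup\mathbb Eh$ weakly in $L^1_{\rm loc}$. In the periodic case this holds for every $\omega$.

Choose a countable set $\mathcal S_0\subset\mathcal S$ that suffices in (8) for all rational $(x,\beta,p)$. Choose fields as in Lemma 8 for all rational $(x,z,\eta)$. Below, the ergodic theorem is applied only to countably many variables built from these fields and from the $Z_{x,z}$ with rational $(x,z)$. Step 4 adds countably many more, depending on $Y$. None of them depends on the data. Fix an $\omega$ that is good for all of them.

We have $-A\le\mathcal D_\varepsilon=\mathcal V_\varepsilon\le C$, so $\iint\Gamma(z^\varepsilon)\le C$. From any sequence $\varepsilon\to0$, extract a subsequence along which:

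- $z^\varepsilon\rightharpoonup z=(m,w)$ in $L^q\times L^s$, for some $z$ to be identified;
- the conclusions of Lemma 7 hold, with limit $(u,u_0,\beta)$ and $\nu=0$;
- $\Phi^\varepsilon(x,z^\varepsilon)$ and $k^\varepsilon=(\Phi^\varepsilon)^*(x,\xi^\varepsilon)$ converge vaguely on $Q$ to measures $\mathbf e$ and $\mathbf k$.

Passing to the limit in the Fokker–Planck equation shows that $z$ is a $0$-flow from $m_0$, and that $m^\varepsilon(t)\to m(t)$ in distributions for each $t$. All these measures are probabilities, so the convergence is narrow.

**Step 1: the primal bound.** Let $\zeta^\varepsilon=(n^\varepsilon,j^\varepsilon)\rightharpoonup\zeta$ in $L^1_{\rm loc}(Q)$, and suppose that

$$n^\varepsilon[\Delta v]_\varepsilon+j^\varepsilon\cdot[Dv]_\varepsilon\to0\quad\text{in distributions, for all }v\in\mathcal S_0.\tag{13}$$

We claim that every vague limit $\mathbf e'$ of $\Phi^\varepsilon(x,\zeta^\varepsilon)$ satisfies $\mathbf e'\ge\bar\Phi(x,\zeta)$.

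For rational $x_0$ and $\xi$, put $\xi_v=\xi+(-\Delta v,Dv)$. By (3) and Fenchel's inequality,

$$(1+\Lambda|x-x_0|)\,\Phi^\varepsilon(x,\zeta^\varepsilon)\ge\langle[\xi_v]_\varepsilon,\zeta^\varepsilon\rangle-[\Phi^*(x_0,\cdot,\xi_v)]_\varepsilon .$$

By (13) and (8), it follows that $(1+\Lambda|x-x_0|)\mathbf e'\ge\langle\xi,\zeta\rangle-\bar\Phi^*(x_0,\xi)$. Take absolutely continuous parts, take the supremum over $\xi$, and let $x_0\to x$. This proves the claim.

Testing the Fokker–Planck equation with $\varepsilon\varphi[v]_\varepsilon$, where $\varphi\in C_c^\infty(Q)$, shows that $z^\varepsilon$ satisfies (13). Hence $\mathbf e\ge\bar\Phi(x,z)$.

**Step 2: the dual bound.** Take $M,J$ from Lemma 8 for rational $x_0$, $(a,b)$ and $\eta$. Test (7) with $\varphi[M]_\varepsilon$, where $0\le\varphi\in C_c^\infty(Q)$, and use

$$\beta^\varepsilon[M]_\varepsilon\le Du^\varepsilon\cdot[J+DM]_\varepsilon+k^\varepsilon+\Phi^\varepsilon(x,[M]_\varepsilon,[J+DM]_\varepsilon).$$

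After integrating the viscous term by parts, the terms $\varphi\,Du^\varepsilon\cdot[DM]_\varepsilon$ cancel. Since $J$ is divergence-free, we are left with

$$
\begin{aligned}
&\iint u^\varepsilon\big([M]_\varepsilon\partial_t\varphi+[J]_\varepsilon\cdot D\varphi\big)+\varepsilon\iint[M]_\varepsilon Du^\varepsilon\cdot D\varphi\\
&\qquad\le\iint\varphi\Big(k^\varepsilon+(1+\Lambda|x-x_0|)\,[\Phi(x_0,\cdot,M,J+DM)]_\varepsilon\Big).
\end{aligned}
$$

The fields $M,J$ are bounded, $u^\varepsilon\to u$ in $L^1_{\rm loc}$, and $Du^\varepsilon$ is bounded in $L^r_{\rm loc}$. Letting $\varepsilon\to0$ and then $\eta\to0$ gives

$$-a\,\partial_tu-b\cdot Du\le\mathbf k+(1+\Lambda|x-x_0|)\,\bar\Phi(x_0,a,b).$$

Take absolutely continuous parts, let $x_0\to x$, and take the supremum over $(a,b)$. This gives $\mathbf k\ge\bar\Phi^*(x,\beta,Du)$.

**Step 3: closing the gap.** Steps 1 and 2, inequality (12) and Lemma 6 yield

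$$\bar{\mathcal B}(z)\le\liminf\mathcal V_\varepsilon\le\limsup\mathcal V_\varepsilon\le\bar{\mathcal D}(u,u_0,\beta)\le\bar{\mathcal B}(z).$$

So equality holds throughout, and $(u,m)$ is a weak solution of the effective system with flow $z$.

Next, $|u^\varepsilon-u|$ is bounded in $L^\infty(0,T;X)$ and tends to $0$ in $L^1_{\rm loc}$. Since $m\in L^1(0,T;X_*)$, it follows that $\iint m|u^\varepsilon-u|\to0$. The uniqueness in Theorem 1 now gives (a) and (b) for the whole family.

Equality also shows that $\mathbf e=\bar\Phi(x,z)$ and that the total masses converge. Hence the densities $\Phi^\varepsilon(x,z^\varepsilon)$ are tight in $Q$, and so are the $|z^\varepsilon|$.

**Step 4: strong convergence.** For rational $\eta>0$ and $N\in\mathbb N$, let $b_{\eta,N}(\omega)\ge0$ be the least number such that

$$|z_1-z_2|\le\eta\big(\Gamma(z_1)+\Gamma(z_2)\big)+N\Big(\Phi(z_1)+\Phi(z_2)-2\Phi\big(\tfrac{z_1+z_2}2\big)\Big)+b_{\eta,N}(\omega)\tag{14}$$

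for all $z_1,z_2\in\mathcal Z$ and $|x|<1/\eta$. Here $\Phi=\Phi(x,\omega,\cdot)$. The function $b_{\eta,N}$ is measurable, because rational points suffice. It is bounded uniformly in $N$, because $\Gamma$ is superlinear.

Moreover $b_{\eta,N}(\omega)\to0$ as $N\to\infty$. Otherwise, nearly extremal triples $(x,z_1,z_2)$ would have bounded $\Gamma(z_i)$, and a subsequence would converge to a triple with $z_1\ne z_2$ in $\mathcal Z$. Now $\Phi$ is lower semicontinuous, and it is continuous at the limiting midpoint. So the bracket multiplying $N$ would vanish at the limit, contradicting strict convexity. It follows that $\mathbb Eb_{\eta,N}\to0$.

Put $Z_0=Z_{x_0,z_0}$ and

$$\mathrm{Err}=C\eta\big(\Gamma(z)+\Gamma(z_0)\big)+N\Big(\bar\Phi(x,z)+(1+\Lambda|x-x_0|)\bar\Phi(x_0,z_0)-2\bar\Phi\big(x,\tfrac{z+z_0}2\big)\Big)+\mathbb Eb_{\eta,N}.$$

Then $\mathrm{Err}\to0$ if we first let $(x_0,z_0)\to(x,z)$, keeping $z_0=0$ when $z=0$, then let $N\to\infty$, and then let $\eta\to0$. Taking expectations in (14) gives $\mathbb E|Z_{x,z}-Z_0|\le\mathrm{Err}$. Thus $(x,z)\mapsto Z_{x,z}\in L^1(\Omega)$ is continuous on $\{m>0\}$. In particular $Z$ is a well-defined element of $L^1(Q\times\Omega)$.

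The functions $|z^\varepsilon-Y(t,x,\tau_{x/\varepsilon}\omega)|$ are tight and bounded in $L^s$. Let $\lambda$ be a weak $L^1(Q)$ limit point. For rational $(x_0,z_0)$, apply (14) to $z^\varepsilon$ and $[Z_0]_\varepsilon$. Their midpoint satisfies (13), by the cell constraint and the ergodic theorem. Steps 1 and 3 and the triangle inequality therefore give

$$\lambda(t,x)\le\mathbb E|Z_0-Y(t,x,\cdot)|+\mathrm{Err}\qquad\text{for a.e. }(t,x)\text{ with }|x|<1/\eta,$$

where $\mathrm{Err}$ is evaluated at $z=z(t,x)$. For the first term we used the ergodic theorem for $|Z_0-\sum c_iY_i|$ with rational $c_i$, and the continuity of the $\phi_i$.

Taking the three limits above yields $\lambda\le\mathbb E|Z-Y|$ a.e. This proves (9). ∎

## 6. Proof of Theorem 4

Put $\delta=\sqrt\varepsilon$. By the a priori bounds we may assume $\delta<\min(1,T)/2$. In this section, a bar on a function of $y$ denotes its mean over $\mathbb T^d$.

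We convert the minimizer of each problem into a competitor for the other, at cost $O(\delta)$.

### 6.1 Three lemmas

**Lemma 9 (time boundaries).** *Let $\nu\in\{0,\varepsilon\}$, let $\Psi$ be an integrand, and let $z$ be a $\nu$-flow.*

*(i) For $0\le\sigma\le\delta$,*

$$\int_0^{T-\sigma}\!\!\int\Psi(x,z)+\int g\,m(T-\sigma)\le\mathcal B(z)+C\delta.$$

*(ii) Suppose $z$ starts from $\varpi*e^{\nu\delta\Delta}m_0$, where $\varpi$ is a probability measure with $\int|h|^{r'}d\varpi\le C\delta^{r'}$. Then there is a $\nu$-flow $\hat z$ from $m_0$ such that*

$$\hat z(t)=z(t-\delta)\ \text{ for }t>\delta,\qquad \int_0^\delta\!\!\int\Gamma(\hat z)\le C\delta,\qquad \mathcal B(\hat z)\le\mathcal B(z)+C\delta.$$

*Proof.* For (i), test the equation on $(T-\sigma,T)$ with $g_\delta=\rho_\delta*g$. Use the bounds $|g-g_\delta|\le A\delta$, $\nu|\Delta g_\delta|\le C$ and $|Dg_\delta\cdot w|\le\Psi(x,z)+Cm$.

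For (ii), on $(0,\delta)$ take

$$\hat z(t,x)=\int(1,h/\delta)\,(e^{\nu t\Delta}m_0)(x-th/\delta)\,d\varpi(h).$$

Jensen's inequality gives $\int\Gamma(\hat z(t))\le C$. The cost estimate follows from (i). ∎

For $a>0$, let $\pi_a$ be the average over $k=0,\dots,d$ of the uniform probability measures on $[-a,a]^k\times\{0\}^{d-k}$.

**Lemma 10 (solving the divergence).** *Let $h\in L^1$ vanish outside a cube $B$ of side $a$. On $B$, both $|h|$ and its mean over $B$ are at most $C\pi_a*|h|$. If $\int h=0$, then $h=\operatorname{div}e$, where $e$ is linear in $h$, vanishes outside $B$, and satisfies $|e|\le Ca\,\pi_a*|h|$. The same holds for periodic functions, with $a=1$.*

*Proof.* Let $P_kh$ be the average of $h$ in $B$ over the first $k$ variables, extended by zero. Then $P_k|h|\le C\pi_a*|h|$ for $0\le k\le d$. Put

$$e_k=\int_{-\infty}^{x_k}(P_{k-1}h-P_kh)\,dx_k .$$

Then $e$ vanishes outside $B$, $\operatorname{div}e=h-P_dh$, and $|e_k|\le2aP_k|h|$. In the periodic case, sum over the unit cubes. ∎

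Given $\pi=\pi_a$, define

$$\Pi=\sum_{n\ge1}2^{-n}\pi^{*n},\qquad\mathcal Kh=(1-\delta)h+\delta\,\Pi*h .$$

Thus $\mathcal K$ is convolution with a probability measure whose $r'$-th moment is at most $Ca^{r'}$. It preserves means and linear equations with constant coefficients.

**Lemma 11 (absorbing a flux error).** *On $\mathbb R^d$ or $\mathbb T^d$, let $z=(m,w)$, and suppose $|e|\le C\pi*S$ with $S\ge0$. Then*

$$\int\Psi\big(\cdot,\mathcal K(m,w+e)\big)\le\int\Big[\Psi(\cdot,z)+C\delta\,\Gamma(z)+C\delta^{1-r'}\ell(m,S)\Big].$$

*Proof.* Write $\mathcal K(m,w+e)=(1-\delta)z+\delta z'$, where

$$z'=\Pi*z+\Big(0,\ \Pi*e+\frac{1-\delta}\delta e\Big).$$

Since $\pi\le2\Pi$ and $\pi*\Pi\le2\Pi$, the extra flux in $z'$ is bounded by $C\delta^{-1}\Pi*S$. Jensen's inequality gives

$$\Gamma(z')\le C\,\Pi*\big[\Gamma(z)+\delta^{-r'}\ell(m,S)\big].$$

Now use $\Psi((1-\delta)z+\delta z')\le\Psi(z)+\delta\Lambda\Gamma(z')$ and integrate. ∎

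### 6.2 The smoothing kernel

Take a nonzero bump function $\zeta\ge0$ in $C_c^\infty((0,1)\times B_1)$ and an integer $N\ge2r'$. Normalize $\zeta^N(t/\delta,x/\delta)$ to have integral one. Convolve it in $x$ with $\varepsilon^{-d}1_{\varepsilon\square}$ and with the kernel of $e^{\varepsilon\delta\Delta}$. Call the result $\varrho$, and put

$$\varrho^\sharp=\varepsilon|\partial_t\varrho|+\varepsilon|D\varrho|+\varepsilon^2|\Delta\varrho| .$$

Since $\varepsilon/\delta=\delta$, inequality (2) and the construction give

$$\int\big[|x|^{r'}\varrho+\ell(\varrho,\varrho^\sharp)\big]\,dx\,dt\le C\delta^{r'},\qquad\varepsilon^d\sum_{k\in\mathbb Z^d}\int\varrho(t,x+\varepsilon k)\,dt=1 .\tag{15}$$

For $\nu\in\{0,\varepsilon\}$, extend a $\nu$-flow $z$ from $m_0$ to $t<0$ by $(m_0,\nu Dm_0)$. The equation still holds, and $\int\Gamma(z(t))\le C$ for $t<0$. This is the only use of the extra hypothesis on $m_0$.

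Let $h=\Psi(x,z)$ for $t>0$, and let $0\le h\le\Lambda\Gamma(z)$ for $t<0$. Averaging Lemma 9(i) over $\sigma$ and using that $g$ is Lipschitz gives

$$\iint\varrho*h+\int g\,(\varrho*m)(T)\le\mathcal B(z)+C\delta .\tag{16}$$

### 6.3 Proof that $\bar{\mathcal V}\le\mathcal V_\varepsilon+C\delta$

For a kernel $\kappa$, define

$$\mathcal T_\kappa h(t,x,y)=\varepsilon^d\sum_{k\in\mathbb Z^d}\int\kappa\big(t-t',x-\varepsilon(y+k)\big)\,h\big(t',\varepsilon(y+k)\big)\,dt' .$$

This function is periodic in $y$ and has mean $\kappa*h$. Put

$$Z'=(M',W')=\mathcal T_\varrho z^\varepsilon,\qquad S=\mathcal T_{\varrho^\sharp}(m^\varepsilon+|w^\varepsilon|),\qquad R=\partial_tM'-\varepsilon\Delta_xM'+\operatorname{div}_xW' .$$

Then $\varepsilon|R|+\varepsilon|D_xM'|\le2S$.

Fix $(t,x)\in Q$ and a smooth periodic $\psi$. Testing the equation of $z^\varepsilon$ with $\varepsilon\varrho(t-\cdot,x-\cdot)\psi(\cdot/\varepsilon)$ gives

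$$\int_{\mathbb T^d}\big[M'\Delta\psi+(W'-2\varepsilon D_xM')\cdot D\psi-\varepsilon R\psi\big]\,dy=0 .$$

Taking $\psi=1$ shows $\bar R=0$. By Lemma 10, $\varepsilon R=\operatorname{div}_ye_0$. Set

$$e=e_0-\bar e_0-2\varepsilon D_xM'+\varepsilon D_x\bar M' .$$

Lemma 10 gives $|e|\le C\pi_1*_yS$. The pair $(M',W'+e)$ satisfies the cell equation, and its mean is

$$\tilde z=(\varrho*m^\varepsilon,\ \varrho*w^\varepsilon-\varepsilon D\varrho*m^\varepsilon).$$

The same is true of $\mathcal K(M',W'+e)$, with $\mathcal K$ acting in $y$ and $a=1$. By Lemma 11,

$$\bar\Phi(x,\tilde z)\le\int_{\mathbb T^d}\big[\Phi(x,y,Z')+C\delta\,\Gamma(Z')+C\delta^{1-r'}\ell(M',S)\big]\,dy .$$

By the second part of (15), $Z'(t,x,y)$ is an average of values of $z^\varepsilon$ at points $x'$ with $x'/\varepsilon\equiv y$ modulo $\mathbb Z^d$. Jensen's inequality, (2) and (3) therefore bound the right side by

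$$\varrho*\Phi^\varepsilon(\cdot,z^\varepsilon)+C\big[|x|\varrho+\delta\varrho+\delta^{1-r'}\ell(\varrho,\varrho^\sharp)\big]*\Gamma(z^\varepsilon).$$

The kernel in brackets has mass at most $C\delta$. So (16) gives $\bar{\mathcal B}(\tilde z)\le\mathcal V_\varepsilon+C\delta$. Finally, $\tilde z$ is a $0$-flow starting from $(\int\varrho\,dt)*m_0$, and Lemma 9(ii) gives the claim.

### 6.4 Proof that $\mathcal V_\varepsilon\le\bar{\mathcal V}+C\delta$

For fields $Z'=(M',W')$ depending on $(t,x,y)$, let

$$\mathcal J(Z')=\iint\int_{\mathbb T^d}\Phi(x,y,Z')\,dy+\int g\,\bar M'(T).$$

The two-scale limit $Z$ has $\mathcal J(Z)=\bar{\mathcal V}$. Extend it by $(m_0(x),0)$ for $t<0$. With convolutions in $(t,x)$, put

$$Z^1=(M^1,W^1)=\varrho*Z,\qquad S=\varrho^\sharp*(M+|W|).$$

By Jensen's inequality, (2), (3), (15) and (16),

$$\mathcal J(Z^1)\le\bar{\mathcal V}+C\delta,\qquad\iint\int_{\mathbb T^d}\ell(M^1,S)\,dy\le C\delta^{r'} .\tag{17}$$

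The averaging operator $\mathcal U$ satisfies

$$\int\mathcal Uh\,dx=\int\bar h\,dx,\qquad D\,\mathcal Uh=\mathcal U(D_xh+\varepsilon^{-1}D_yh).$$

In particular it is a contraction in every $L^p$. Since $\Delta_yM^1=\operatorname{div}_yW^1$, we obtain

$$(\partial_t-\varepsilon\Delta)\,\mathcal UM^1+\operatorname{div}\mathcal U\big(W^1+2\varepsilon D_xM^1-\varepsilon D_x\bar M^1\big)=\mathcal UR,$$

where

$$R=\partial_tM^1+\operatorname{div}_xW^1+\varepsilon\Delta_x(M^1-\bar M^1).$$

To justify this identity, first mollify in $y$ and then pass to the limit in $L^1$. We have $\varepsilon|R|\le S+\bar S$. Also $\bar R=0$, because $z$ is a $0$-flow.

Now write

$$\mathcal Uh(t,x)=\varepsilon^{-d}\int1_{x'+\varepsilon\square}(x)\,h(t,x',x/\varepsilon)\,dx'$$

and apply Lemma 10 on each cube $x'+\varepsilon\square$. For $h=S$, it gives $\mathcal U(S+\bar S)\le C\pi_\varepsilon*\mathcal US$. For $h=R$, each piece has integral zero in $x$. The bound $|e_k|\le2aP_k|h|$ in the proof of Lemma 10, together with $P_kP_d=P_d$, then gives $\mathcal UR=\operatorname{div}e_0$ with $|e_0|\le C\pi_\varepsilon*\mathcal US$. Hence

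$$e=\mathcal U(2\varepsilon D_xM^1-\varepsilon D_x\bar M^1)-e_0$$

satisfies $|e|\le C\pi_\varepsilon*\mathcal US$.

Take $a=\varepsilon$, and set $\tilde z=\mathcal K(\mathcal UM^1,\mathcal UW^1+e)$. This pair solves the viscous continuity equation exactly. By Jensen's inequality and (3),

$$\Phi^\varepsilon(x,\mathcal UZ^1)\le(1+C\varepsilon)\,\mathcal U[\Phi(\cdot,\cdot,Z^1)],\qquad\ell(\mathcal UM^1,\mathcal US)\le\mathcal U[\ell(M^1,S)].$$

The operators $\mathcal U$ and $\mathcal K$ change the terminal cost by at most $C\varepsilon$. So Lemma 11 and (17) give $\mathcal B_\varepsilon(\tilde z)\le\bar{\mathcal V}+C\delta$.

The function $M^1(0)=(\int\varrho\,dt)*m_0$ does not depend on $y$. Since $\varrho$ contains the heat kernel as a factor, $\tilde m(0)$ has the form required in Lemma 9(ii). We obtain an $\varepsilon$-flow $\hat z$ from $m_0$ with

$$\mathcal V_\varepsilon\le\mathcal B_\varepsilon(\hat z)\le\bar{\mathcal V}+C\delta .\tag{18}$$

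Together with §6.3, this proves the estimate in (a).

### 6.5 The density

The hypothesis of (b) implies

$$\Phi(z_1)+\Phi(z_2)-2\Phi\big(\tfrac{z_1+z_2}2\big)\ge c|m_1-m_2|^\gamma .$$

Compare the minimizer $z^\varepsilon$ with $\frac12(z^\varepsilon+\hat z)$. By (18) and §6.3,

$$c\|\hat m-m^\varepsilon\|_\gamma^\gamma\le\mathcal B_\varepsilon(\hat z)-\mathcal V_\varepsilon\le C\delta .$$

Next apply Lemma 9(ii) with $\nu=0$ to $\bar Z^1$. Let $\hat Z$ equal the resulting $y$-independent flow for $t<\delta$, and let $\hat Z(t)=Z^1(t-\delta)$ for $t>\delta$. Since $\bar\Phi(x,\bar Z^1)\le\int\Phi(x,y,Z^1)\,dy$, Lemma 9(i) and (17) give $\mathcal J(\hat Z)\le\bar{\mathcal V}+C\delta$.

The midpoint $\frac12(Z+\hat Z)$ is a cell flow for a.e. $(t,x)$, and its mean is a $0$-flow from $m_0$. Its cost $\mathcal J$ is therefore at least $\bar{\mathcal V}$. Hence

$$\|\hat M-M\|^\gamma_{L^\gamma(Q\times\mathbb T^d)}\le C\delta .$$

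For $t>\delta$ we have $\hat m=\mathcal K\,\mathcal U\hat M$, and $\|\mathcal Kh-h\|_\gamma\le2\delta\|h\|_\gamma$ for every $h$. On $t<\delta$, the integrals of $\hat m^\gamma$ and $\hat M^\gamma$ are at most $C\delta$, because $m^\gamma\le\Gamma(m,w)$. Thus $\|\hat m-\mathcal U\hat M\|_\gamma\le C\delta^{1/\gamma}$.

The triangle inequality now gives $\|m^\varepsilon-\mathcal UM\|_\gamma\le C\delta^{1/\gamma}$, which is (b).

### 6.6 Sharpness in (a)

Take $q=r=2$ and

$$H=\tfrac12(|p|-1)_+^2,\qquad f=\varepsilon m+(m-K)_+,$$

$$g=\delta\cos(x_1/\delta),\qquad m_0=c_\varepsilon\phi^2\big(2+\cos(x_1/\delta)\big).$$

Here $\phi\in C_c^\infty$ has $\int\phi^2=1$, the constant $c_\varepsilon$ normalizes the mass, and $K=3\|\phi\|_\infty^2$. All hypotheses of (a) hold with one $A$ independent of $\varepsilon$. The coefficients do not depend on $y$, so $\bar\Phi=\Phi$. We ignore the normalizing constant in (3), which shifts both values equally.

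We have $L(v)\ge|v|$, and $e^{\nu(T-t)\Delta}g$ is 1-Lipschitz. Testing any $\nu$-flow with this function gives $\mathcal B\ge\int m_0\,e^{\nu T\Delta}g$. The flow $(e^{\nu t\Delta}m_0,0)$ attains this bound up to $\varepsilon KT/2$. Finally, $e^{\varepsilon T\Delta}g=e^{-T}g$ and $\int gm_0=(\frac14+o(1))\delta$. Therefore

$$\bar{\mathcal V}-\mathcal V_\varepsilon=\Big(\frac{1-e^{-T}}4+o(1)\Big)\sqrt\varepsilon .$$

This completes the proof of Theorem 4. ∎
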